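\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{On the Spectral Sequence of a Symplectic Fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A theorem of Deligne \cite{del}, proved earlier by Blanchard
\cite{bla} for trivial monodromy, says that the spectral sequence of
a fibre bundle degenerates at $E_2$ if some class of degree two on
the total space has the hard Lefschetz property on the fibre.
Lalonde and McDuff \cite{lm} conjectured that the Lefschetz property
is not needed when the fibre is symplectic and the structure group
is the Hamiltonian group. They proved this over complexes of
dimension at most three, starting from the case of the two-sphere
\cite{lmp}, \cite{mcd2}. For rationally connected bases see
\cite{bpx}. They also showed that it is not enough for the fibre to
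be cohomologically symplectic. The Hamiltonian group is connected,
whereas Blanchard and Deligne assume nothing of this kind. So there
remains the question whether their theorems hold for all symplectic
fibrations.

Below all fibres and bases are closed connected manifolds, and
cohomology is taken over $\R$. A {\it symplectic fibration} is a
smooth bundle $N\to P\to B$ with a closed $2$-form $\Omega$ on $P$
which is nondegenerate on each fibre. If $B$ is symplectic, then so
is $P$ \cite{thu}. The spectral sequence is the one of the de Rham
complex of $P$ filtered by the degree along $B$. By {\it monodromy}
we mean the action of $\pi_1(B)$ on $H^*(N)$.

In this paper we answer the question in the negative, for both
theorems and for every term of the spectral sequence. For each
$r\geq 2$ we construct a symplectic fibration over the torus $T^r$,
with simply connected fibre and trivial monodromy, whose first
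nonzero differential is $d_r$. If monodromy is allowed, then every
finite complex of local systems of lattices, over any base, occurs
as a direct summand. These bundles are not Hamiltonian, and we make
no claim about the conjecture of Lalonde and McDuff itself.

\vspace{5mm}
Berikashvili \cite{ber} and Kadeishvili \cite{kad} described the
differentials of a bundle by a twisting cochain, which in \cite{kad}
is built from multilinear operations on the homology of the fibre.
We first find a complex on which only the operation of order $r$ is
nonzero. Then we place it in the cohomology of a flat torus bundle,
a kind of symplectic manifold that goes back to Thurston \cite{thu}.
The difficulty is that the complex comes together with all exterior
powers of its coefficients, and these carry monodromy. We remove
them by twisting with characters. One step uses a Koszul complex to
keep an extension class while the module structure on cohomology is
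trivial, as in the mapping cones of Iyengar and Walker \cite{iw}.
Finally we make the fibre simply connected by the blow-up of McDuff
\cite{mcd1}, which Babenko and Taimanov \cite{bt} used in the same
way to transport Massey products.

\vspace{5mm}
{\bf Definition of the operations $f^s$.} Let $(C,d)$ be a finite
dimensional cochain complex with commuting chain endomorphisms
$\theta_1,\dots,\theta_r$ of degree zero. Denote by $C_\theta$ the
complex $\Lambda(a_1,\dots,a_r)\otimes C$, $\deg a_i=1$, with the
differential $d+\tau$, where $\tau=\sum a_i\theta_i$. We filter it
by the degree in the $a_i$.

A decomposition of $C$ into cohomology, coboundaries and a
complement to the cocycles gives an inclusion $g:H(C)\to C$, a
projection $\rho:C\to H(C)$, and a homotopy $\phi$ which inverts $d$
on the coboundaries and is zero on the other two summands. Put
$$
f^s=(-1)^{s-1}\rho\,\tau(\phi\tau)^{s-1}g,\qquad 1\leq s\leq r.
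$$
By the perturbation lemma \cite{gug}, $C_\theta$ is homotopy
equivalent, as a filtered complex, to $\Lambda(a)\otimes H(C)$ with
the differential $f^1+\dots+f^r$. The operation $f^s$ raises the
filtration by $s$. Hence, if $f^1=\dots=f^{r-1}=0$, then in the
spectral sequence of $C_\theta$ we have $d_1=\dots=d_{r-1}=0$ and
$d_r=f^r$.

\vspace{5mm}
{\bf Definition of the fibration $P(L)$.} Let $L$ be a lattice with
a nondegenerate skew form. Let $\Gamma=\Z^l$, with $l$ even and with
generators $\gamma_1,\dots,\gamma_l$. Suppose that $\Gamma$ and
$\Pi=\pi_1(B)$ act on $L$, that both preserve the form, and that the
two actions commute. Put
$$
T=L_\R/L,\qquad N=(\R^l\times T)/\Gamma,\qquad
P(L)=(\widetilde B\times N)/\Pi .
$$
The sum of the standard symplectic form on $\R^l$ and the constant
form on $T$ is invariant under both groups. Thus $N$ is an
aspherical symplectic manifold, $\Pi$ acts on it by
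symplectomorphisms, and $P(L)\to B$ is a flat symplectic fibration.

The skew form identifies $\Lambda^*L_\R$ equivariantly with the
constant forms on $T$. Let $U\subset\Lambda^*L_\R$ be the largest
invariant subspace on which $\Gamma$ is unipotent, and let $\beta_j$
be the logarithm of $\gamma_j$ on $U$. The group $\Pi$ acts on the
complex
$$
C=\Lambda(b_1,\dots,b_l)\otimes U,\qquad d=\sum b_j\beta_j .
$$

\noindent{\bf Lemma 1.} {\it We have $H(C)=H^*(N)$ as
$\Pi$-modules, and the spectral sequence of $P(L)$ is that of the
complex $\Omega^*(B;C)$ of forms with values in the flat bundle with
fibre $C$. If $B=T^r$ and the generators of $\Pi$ act unipotently,
with logarithms $\theta_i$, then from $E_2$ on it is the spectral
sequence of $C_\theta$. In that case the monodromy is trivial if and
only if $d_1=0$ for $C_\theta$.}

\vspace{2mm}
\noindent{\bf Proof.} Let $y_j$ be the coordinates on $\R^l$. The
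formula
\begin{equation}
\label{forms}
b_J\otimes u\longmapsto dy_J\wedge\exp\Big(\sum y_j\beta_j\Big)u
\end{equation}
defines a $\Pi$-equivariant chain map $C\to\Omega^*(N)$. Filter both
sides by the degree along $T^l$. On $E_1$ we get a map
$\Lambda(b)\otimes U\to\Omega^*(T^l;\Lambda^*L_\R)$. After
complexification, the invariant complement of $U$ is a sum of
submodules on each of which some $\gamma_j-1$ is invertible, so it
has no cohomology. The module $U$ has a filtration with trivial
quotients, and for a trivial module our map is the inclusion of the
constant forms on $T^l$. So the map on $E_1$ is a quasi-isomorphism,
and therefore (\ref{forms}) is one too.

Being equivariant, (\ref{forms}) induces a filtered map
$\Omega^*(B;C)\to\Omega^*(P(L))$ which is an isomorphism on $E_1$.
For $B=T^r$ the same formula, with $a_i,\theta_i$ in place of
$b_j,\beta_j$, maps $C_\theta$ to $\Omega^*(T^r;C)$. On $E_1$ it is
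the map $\Lambda(a)\otimes H(C)\to\Omega^*(T^r;H(C))$, a
quasi-isomorphism because $H(C)$ is unipotent. Finally
$d_1=\sum a_i\theta_i$ on $\Lambda(a)\otimes H(C)$, while the
monodromy is given by the maps $\exp\theta_i$. $\square$

\vspace{5mm}
{\bf Definition of the module $W$.} Fix $r\geq2$. For
$0\leq j\leq r$ and $1\leq k\leq r-1$ consider the intervals of
integers
$$
I_{jk}=\left\{
\begin{array}{ll}
{[\,1,\ r-j\,]}, & j<k,\\
{[\,1-j,\ r-j\,]}, & j=k,\\
{[\,1-j,\ 0\,]}, & j>k.
\end{array}\right.
$$
Let $M_j$ be the free abelian group on the points of the box
$X_j=\prod_k I_{jk}\subset\Z^{r-1}$, and let
$M=M_0\oplus\dots\oplus M_r$. We define two families of
endomorphisms of $M$. The map $x_k$, $1\leq k\leq r-1$, moves a
point of $X_j$ by the unit vector $e_k$, and sends it to zero if it
leaves $X_j$. The map $t_i$, $1\leq i\leq r$, sends $M_{i-1}$ to
$M_i$: it is the identity on the points of $X_{i-1}\cap X_i$ and is
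zero on the other points. On the other summands $t_i=0$.

Both ends of $I_{jk}$ are nonincreasing in $j$. So in each
coordinate $t_i$ is a projection to a quotient module followed by an
inclusion of a submodule, and $t_i$ commutes with $x_k$. The $i$-th
coordinate is positive on $X_{i-1}$ and nonpositive on $X_{i+1}$.
Hence $t_{i+1}t_i=0$, and so all products $t_it_{i'}$ are zero.

Put $W=M\oplus M^*$, where $x_k$ and $t_i$ act on $M^*$ by minus
their transposes. They are commuting nilpotent endomorphisms of $W$,
skew with respect to the natural symmetric pairing on $W$. Let $n$
be the rank of $W$ and $m=n!$, so that $\exp(mx_k)$ is integral. Put
$$
F=\Lambda(b_1,\dots,b_{r-1})\otimes W_\R,\qquad d=m\sum b_kx_k,
\qquad \theta_i=-t_i .
$$

\noindent{\bf Lemma 2.} {\it In the spectral sequence of $F_\theta$
we have $d_1=\dots=d_{r-1}=0$ and $d_r\neq0$.}

\vspace{2mm}
\noindent{\bf Proof.} Consider first the summand coming from $M$.
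Give a point $\mu\in X_j$ the weight $\mu\in\Z^{r-1}$, and give
$b_k$ the weight $-e_k$. Then $d$ preserves the weight and the index
$j$, and we choose $g,\rho,\phi$ with the same property. The maps
$t_i$ preserve the weight and raise $j$ by one. So $f^s$ preserves
the weight and raises $j$ by $s$.

The complex $\Lambda(b)\otimes M_j$ is a tensor product of two-term
complexes, one for each $k$. The factor belonging to an interval
$[\alpha,\beta]$ has cohomology in the weights $\alpha-1$ and
$\beta$. Thus the weight $\mu$ of a cohomology class of index $j$
satisfies
$$
\mu_k\in\{0,\,r-j\}\ \ (j<k),\qquad
\mu_k\in\{-j,\,r-j\}\ \ (j=k),\qquad
\mu_k\in\{-j,\,0\}\ \ (j>k).
$$
A positive coordinate equals $r-j$ and a negative one equals $-j$.
So a weight $\mu\neq0$ occurs for at most one $j$. For $0<j<r$ the
coordinate $\mu_j$ is nonzero, so the weight $0$ occurs only for
$j=0$ and $j=r$. Therefore $f^s=0$ for $s<r$.

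For $M^*$ the interval $[\alpha,\beta]$ is replaced by
$[-\beta,-\alpha]$. This replaces each weight $\mu$ of the
cohomology by $-\mu-(1,\dots,1)$. Now $f^s$ lowers $j$ by $s$, and
again $f^s=0$ for $s<r$.

It remains to compute $f^r$ in weight $0$ on the summand coming from
$M$. This part is spanned by the elements
$b_J\otimes\sum_{k\in J}e_k$, where the indicated point has to lie
in $X_j$. This means that $J$ contains all $k>j$ and no $k<j$. So we
get a basis consisting of elements $\xi_j$, $0\leq j<r$, with
$J=\{j+1,\dots,r-1\}$, and elements $\eta_j$, $0<j\leq r$, with
$J=\{j,\dots,r-1\}$. The differential is
$$
d\xi_j=m\eta_j\quad(0<j<r),\qquad d\xi_0=0,\qquad d\eta_j=0,
$$
and the only nonzero values of the maps $t_i$ on this basis are
$t_{j+1}\xi_j=\eta_{j+1}$. The cohomology has the basis
$[\xi_0],[\eta_r]$. Applying $\tau$ and $\phi$ alternately we obtain
$$
f^r[\xi_0]=\pm\, m^{1-r}\,a_1\cdots a_r\,[\eta_r]\neq0.\qquad\square
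$$

\vspace{5mm}
{\bf Definition of the lattice $L_r$.} Let $R_0,R_1,\dots,R_r$ be
copies of $\Z^2$ with the determinant form, and put
$$
L_r=R_1\oplus\dots\oplus R_r\oplus(W\otimes\Z^2)\oplus R_0 .
$$
The skew form on $W\otimes\Z^2$ is the product of the symmetric
pairing on $W$ and the determinant. Let
$$
\varepsilon_i=\begin{pmatrix}0&0\\1&0\end{pmatrix}:R_i\to R_i,
\qquad G=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
$$
The eigenvalues of $G$ are $\lambda^{\pm1}$ with $\lambda>1$. For
$1\leq i\leq r$ and $1\leq k\leq r-1$ we define the following
automorphisms of $L_r$. Each is the identity on the summands not
mentioned.
$$
\begin{array}{l}
1)\ w_i\ \mbox{is}\ 1+\varepsilon_i\ \mbox{on}\ R_i;\\
2)\ u_i\ \mbox{is}\ 1+\varepsilon_i\ \mbox{on}\ R_i\ \mbox{and}\
(1+t_i)\otimes1\ \mbox{on}\ W\otimes\Z^2;\\
3)\ v_k\ \mbox{is}\ \exp(mx_k)\otimes1\ \mbox{on}\ W\otimes\Z^2;\\
4)\ \sigma_i\ \mbox{is}\ -1\ \mbox{on}\ R_i\ \mbox{and on}\ R_0;\\
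5)\ h\ \mbox{is}\ 1\otimes G\ \mbox{on}\ W\otimes\Z^2\ \mbox{and}\
G^{n-1}\ \mbox{on}\ R_0 .
\end{array}
$$
They commute and preserve the skew form. We let the generators of
$\Pi=\pi_1(T^r)$ act by the $w_i$. We let the generators of $\Gamma$
act by the $3r$ maps $u_i,v_k,\sigma_i,h$, with one more generator
acting trivially if $r$ is odd.

\vspace{2mm}
\noindent{\bf Lemma 3.} {\it The fibration $P(L_r)\to T^r$ has
trivial monodromy, $d_s=0$ for $2\leq s<r$, and $d_r\neq0$.}

\vspace{2mm}
\noindent{\bf Proof.} In this proof all lattices are tensored with
$\R$. We first determine $U$. The maps $u_i,v_k$ are unipotent and
the maps $\sigma_i,h$ are diagonalizable, so $U$ is the common fixed
space of the $\sigma_i$ and $h$. Write $W\otimes\R^2=W_+\oplus W_-$,
where $W_\pm\cong W$ is the eigenspace of $h$ with the eigenvalue
$\lambda^{\pm1}$. The exterior algebra of $L_r$ is the direct sum of
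the spaces
$$
\Lambda^{\nu_1}R_1\otimes\dots\otimes\Lambda^{\nu_r}R_r\otimes
\Lambda^pW_+\otimes\Lambda^qW_-\otimes\Lambda^{\nu_0}R_0 .
$$
On this space $\sigma_i$ acts by $(-1)^{\nu_i+\nu_0}$. Therefore
$U=U_0\oplus U_1$, where $\nu_0,\dots,\nu_r$ are all even in $U_0$
and are all equal to $1$ in $U_1$. The maps $w_i$ are the identity
on $U_0$, so $U_0$ contributes no differentials.

On $R_0$ the eigenvalues of $h$ are $\lambda^{\pm(n-1)}$. So in
$U_1$ we must have $p-q=\mp(n-1)$, and $(p,q)$ is one of
$$
(n,1),\qquad(n-1,0),\qquad(1,n),\qquad(0,n-1).
$$
As modules over the $t_i$ and $x_k$, the space $\Lambda^nW$ is
trivial and $\Lambda^{n-1}W\cong W^*\cong W$. Thus $U_1$ is a sum of
four shifted copies of $R\otimes W$, where
$R=R_1\otimes\dots\otimes R_r$.

Denote by $c_i$ and $b_k$ the generators of the exterior algebra in
$C$ which correspond to $u_i$ and $v_k$. The other generators do not
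occur in the differential. So the part of $C_\theta$ coming from
$U_1$ is a direct sum of shifted copies of the complex
$$
\Lambda(a,c,b)\otimes R\otimes W,\qquad
D=\sum a_i\varepsilon_i+\sum c_i(\varepsilon_i+t_i)+m\sum b_kx_k .
$$
The substitution $c_i'=c_i+a_i$ is an automorphism of the exterior
algebra which preserves the filtration. It gives
\begin{equation}
\label{D}
D=\sum c_i'(\varepsilon_i+t_i)+\Big(m\sum b_kx_k-\sum a_it_i\Big).
\end{equation}
The expression in brackets is the differential of $F_\theta$, which
is a filtered complex of modules over
$A=\R[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2)$. So (\ref{D}) is the
differential of
$K_1\otimes_A\dots\otimes_AK_r\otimes_AF_\theta$, where $K_i$ is the
complex $A^2\to A^2$ with the matrix
$$
\varepsilon_i+t_i=\begin{pmatrix}t_i&0\\1&t_i\end{pmatrix}.
$$
Since $t_i^2=0$, row and column operations over $A$ bring this
matrix to $\mathrm{diag}(1,0)$. Hence our filtered complex is
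isomorphic to $Y\otimes_\R F_\theta$, where $Y$ is a complex of
vector spaces, placed in filtration zero, with $\dim H(Y)=2^r$. From
$E_1$ on, its spectral sequence is the sum of $2^r$ shifted copies
of that of $F_\theta$. It remains to apply Lemmas 2 and 1.
$\square$

\vspace{5mm}
{\bf Definition of the fibration $\widehat P$.} Let $N\to P\to B$ be
any symplectic fibration. After adding a small closed form to
$\Omega$ and multiplying by an integer, we may assume that the class
of $\Omega$ is integral. Tischler \cite{tis} proved that an integral
closed $2$-form on a closed manifold is the pullback of the
Fubini--Study form $\omega_0$ under a map to some complex projective
space. Combine such a map, by means of the Segre embedding, with an
embedding of $P$ in a real projective space, on which $\omega_0$
vanishes. We obtain an embedding $\iota:P\to\CP^K$ with
$\iota^*\omega_0=\Omega$. Together with the projection to $B$ it
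realizes $P$ in $B\times\CP^K$ as a bundle of symplectic
submanifolds. We take $K$ so large that their complex codimension
$\kappa$ is at least two.

Let $\widehat P\to B$ be obtained by blowing up these submanifolds
symplectically in each fibre. This can be done smoothly over $B$.
Indeed, Moser's proof of the symplectic neighbourhood theorem works
with parameters. It identifies a neighbourhood of $P$, fibre by
fibre, with a disc bundle in the Hermitian normal bundle, carrying a
form for which scalar multiplication is a Hamiltonian circle action.
We make the symplectic cut \cite{ler} at the same small level in all
fibres. The fibre $\widehat N$ is simply connected \cite{mcd1}.

Let $\mathrm{bl}:\widehat P\to B\times\CP^K$ be the blow-down map
and $E\subset\widehat P$ the exceptional divisor. The classes of the
symplectic forms on the fibres are the restrictions of one linear
combination of $\mathrm{bl}^*[\omega_0]$ and the class dual to $E$.
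Choose a closed form in this class. On each fibre it differs from
the symplectic form by an exact form, and Hodge theory gives
primitives which depend smoothly on the point of $B$. Extending them
to a $1$-form on $\widehat P$ and subtracting its differential, we
see that $\widehat P$ is a symplectic fibration.

\vspace{2mm}
\noindent{\bf Lemma 4.} {\it From $E_1$ on, the spectral sequence of
$\widehat P$ is the direct sum of that of the trivial bundle
$B\times\CP^K$ and of $\kappa-1$ shifted copies of that of $P$. The
monodromy decomposes in the same way.}

\vspace{2mm}
\noindent{\bf Proof.} The divisor $E$ is a $\CP^{\kappa-1}$-bundle
over $P$. Choose a tubular neighbourhood of $E$ whose retraction
commutes with the projection to $B$. Choose a Thom form $\Theta$
supported in it, and a closed form $\zeta$ on $E$ representing the
Euler class of the normal bundle of $E$. Pulling forms on $P$ and on
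$E$ back to this neighbourhood, we get a chain map
$$
\Omega^*(B\times\CP^K)\oplus\bigoplus_{j=0}^{\kappa-2}
\Omega^{*-2-2j}(P)\longrightarrow\Omega^*(\widehat P),
$$
$$
(\alpha,\alpha_0,\dots,\alpha_{\kappa-2})\longmapsto
\mathrm{bl}^*\alpha+\sum_j\alpha_j\wedge\zeta^j\wedge\Theta .
$$
It is linear over $\Omega^*(B)$, so it preserves the filtration.

Let $E_0$ be the exceptional divisor of one fibre. The blow-down map
of the fibre has degree one, so it is injective in cohomology, and
the Mayer--Vietoris sequence gives an exact sequence
$$
0\to H^*(\CP^K)\to H^*(\widehat N)\to H^*(E_0)/H^*(N)\to0 .
$$
By the Leray--Hirsch theorem the last term is
$\bigoplus_{j=1}^{\kappa-1}\zeta^jH^*(N)$, and the class of $\Theta$
restricts to that of $\zeta$. Hence our map is an isomorphism on the
cohomology of each fibre, and therefore on $E_1$. $\square$

\vspace{5mm}
\noindent{\bf Theorem.} {\it
{\rm 1)} For every $r\geq2$ there is a symplectic fibration over
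$T^r$ with trivial monodromy in whose spectral sequence $d_s=0$ for
$2\leq s<r$ and $d_r\neq0$.

{\rm 2)} Let $B$ be a closed connected manifold, and let $V$ be a
bounded complex of $\pi_1(B)$-modules which are free of finite rank
over $\Z$. There is a symplectic fibration over $B$ whose spectral
sequence contains as a direct summand, up to a shift in $q$, the
spectral sequence
$$
H^p(B;H^q(V_\R))\Longrightarrow H^{p+q}(\Omega^*(B;V_\R)).
$$

In both cases the fibre can be chosen simply connected.
Alternatively, it can be chosen aspherical and the bundle flat.}

\vspace{2mm}
\noindent{\bf Proof.} By Lemma 4 it is enough to find examples of
the form $P(L)$. For 1) this is Lemma 3.

For 2) write $V=(V^0\to\dots\to V^l)$ with $l$ even, adding a zero
term if necessary. Put $M=\bigoplus V^j$ and $L=M\oplus M^*$, with
the standard skew form. Let $x_k:M\to M$ be the differential on
$V^{k-1}$ and zero on the other terms. All products $x_kx_{k'}$
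vanish. Let $\gamma_k$ act on $M$ by $1+x_k$, and let $\Gamma$ and
$\Pi$ act on $M^*$ by the dual representations. The complex $C$ of
Lemma 1 has the direct summand $\Lambda(b)\otimes M_\R$. Give $V^j$
the weight $e_1+\dots+e_j$ and $b_k$ the weight $-e_k$. The
differential and the action of $\Pi$ preserve the weight. The part
of weight zero is $\bigoplus_jb_1\cdots b_j\otimes V^j_\R$, which is
isomorphic to a shift of $V_\R$ as a complex of $\Pi$-modules. Now
apply Lemma 1. $\square$

\vspace{5mm}
In particular, suppose that $B$ has $r$ cohomology classes of degree
one with nonzero product. Then there is a map $B\to T^r$ under which
the top class pulls back nontrivially. In the example of part 1) the
differential $d_r$ is the top class tensored with a nonzero
endomorphism of $H^*(N)$. By naturality the induced symplectic
fibration over $B$ has trivial monodromy and $d_r\neq0$. For $r=2$
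this applies to every oriented surface of positive genus, and the
total space is then a closed symplectic manifold. So in the
splitting theorem of Lalonde and McDuff over surfaces the
Hamiltonian condition cannot be replaced by the extension of the
symplectic form together with the triviality of the monodromy, even
when the fibre is simply connected.

\end{document}
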